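\documentclass[11pt,oneside]{article}
\usepackage{amssymb,amsmath,amsthm,booktabs,fullpage}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cS}{\mathcal S}
\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}
\newcommand{\G}{\Gamma}
\newcommand{\ex}{\operatorname{e}}
\newcommand{\SL}{\operatorname{SL}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{\textsc{On the Discrete Groups of Umbral Moonshine}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cheng and Duncan characterised the element orders of the Mathieu group $M_{23}$ as the levels at which a space of weight $3/2$ cusp forms is one-dimensional, and proposed an analogue for five further cases of umbral moonshine. We prove this analogue, with no restriction on the index, and we extend their theorem to all twenty-three Niemeier root systems. Both results come from a genus zero criterion, valid for every index $m$ and level $n$. The cusp forms in question are all combinations of unary theta series if and only if the associated Poincar\'e series is, and this happens if and only if an explicit Atkin--Lehner extension of $\G_0(mn)$ has genus zero.
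\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The primes dividing the order of the monster can be recognised from modular curves: by Ogg's observation \cite{Ogg} they are the primes $p$ for which the normaliser of $\G_0(p)$ has genus zero. Cheng and Duncan \cite{CD} found a counterpart in Mathieu moonshine. They proved that $\eta^3$ spans the cusp forms of its weight and multiplier on $\G_0(n)$ exactly when $n$ is the order of an element of $M_{23}$.

In this article we extend their theorem to every case of umbral moonshine \cite{UM,MUM}. For $m\geq2$ let $S^{(m)}$ be the vector with components
\begin{gather}\label{eqn:Smr}
S_{m,r}(\tau)=\sum_{k\equiv r\ (2m)}k\,q^{k^2/4m},
\end{gather}
and let $\cS_m(n)$ be the space of weight $3/2$ cusp forms for $\G_0(n)$ with the multiplier of $S^{(m)}$. The Mathieu case is $m=2$, since $S_{2,1}=\eta^3$. When $m-1$ divides $24$ there is a Niemeier root system $A_{m-1}^{24/(m-1)}$, and its umbral group $G^{(m)}$ acts on the simple components by signed permutations. For $m\in\{2,3,4,5,7,13\}$ it was proposed in \cite[\S4]{CD} that $\dim\cS_m(n)=1$ exactly when $G^{(m)}$ has an element of order $n$ with a fixed point and no anti-fixed point. We prove this. We also prove it for $m=9$ and $m=25$, and show that $\dim\cS_m(n)>1$ for all other $m$ (Theorem \ref{thm:dimone}).

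The result has a version for each of the twenty-three Niemeier root systems $X$. The umbral group $G^X$ acts on the Dynkin diagram of $X$. Call an element \emph{pure} if it preserves a component of maximal rank, and acts trivially on every component that it preserves. We prove that the space of cusp forms attached to $X$ is the same at level $n$ as at level $1$ if and only if $G^X$ has a pure element of order $n$ (Theorem \ref{thm:niemeier}).

These spaces matter in moonshine because they contain the shadows of the Rademacher sums which construct the McKay--Thompson series \cite{CD11,CDH}. A large space of possible shadows does not by itself say anything about the actual shadow. We show that here it does: if $n$ is not the order of a pure element then the shadow at level $n$ is not proportional to the shadow at level $1$.

Behind these statements is a genus zero property. To a group $\G_\ell$, obtained from $\G_0(m)$ by adjoining Atkin--Lehner involutions and not containing the Fricke involution, we attach spaces $\cS_\ell(n)\subset\cS_m(n)$ and extensions $\G_{\ell*n}$ of $\G_0(mn)$. Theorem \ref{thm:genus} says that the following are equivalent: $\cS_\ell(n)$ consists of theta series, the shadow at level $n$ is a theta series, and $\G_{\ell*n}$ has genus zero. There are exactly $86$ such pairs $(\ell,n)$. For instance, the odd primes $3,5,7,11,23$ of $M_{24}$ correspond to the genus zero groups $6+3$, $10+5$, $14+7$, $22+11$ and $46+23$. We obtain in this way an analogue of Ogg's observation for every $X$ (Corollary \ref{cor:ogg}).

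The closest earlier results are \cite{CD}, which treats index $2$ at all levels, and the classification of optimal mock Jacobi theta functions by the same authors \cite{OMJT}, which treats all indices at level $1$ and builds on the study of extremal Jacobi forms in \cite{UM,MUM}. We use both. To connect them we use an operator that trades index for level. Sums of the same shape occur in the multiplicative relations among umbral McKay--Thompson series \cite{MUM,OMJT}. What we need is that the operator preserves the first Fourier coefficient up to a positive factor, and that it is usually injective. The first fact gives the necessity of genus zero. The second reduces sufficiency to a short list of cases, which we settle with the Riemann--Roch theorem, as in \cite{CD}, and a vanishing theorem of Li and Wang \cite{LW}.

We fix notation and state the results that we quote in \S\ref{sec:pre}. The genus zero criterion is proved in \S\ref{sec:fms} and applied to the umbral groups in \S\ref{sec:umb}. In \S\ref{sec:persp} we describe what is not covered. Facts about theta functions are collected in \S\ref{sec:fun}.

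\section{Preliminaries}\label{sec:pre}

Write $\ex(x)=e^{2\pi ix}$ and $q=\ex(\tau)$, and set
\[
O_m=\{a\bmod 2m\mid a^2\equiv1\bmod 4m\}.
\]
For an exact divisor $u$ of $m$ define $a(u)\in O_m$ by $a(u)\equiv-1\bmod 2u$ and $a(u)\equiv1\bmod 2m/u$. Every element of $O_m$ arises in this way.

By a \emph{lambency} we mean a pair $\ell=(m,K)$, where $m\geq2$ and $K$ is a subgroup of $O_m$ with $-1\notin K$. We call $\ell$ \emph{maximal} if $K$ has index two. We write $\ell=m+u,u',\ldots$ when $K=\{1,a(u),a(u'),\ldots\}$, and let $\G_\ell$ be the extension of $\G_0(m)$ by the Atkin--Lehner involutions $W_u,W_{u'},\ldots$. According to \cite[Table 1]{OMJT} the group $\G_\ell$ has genus zero for exactly the following $39$ lambencies.
\begin{gather}\label{eqn:list}
\begin{gathered}
2;\ 3;\ 4;\ 5;\ 6;\ 7;\ 8;\ 9;\ 10;\ 12;\ 13;\ 16;\ 18;\ 25;\\
6{+}2;\ 6{+}3;\ 10{+}2;\ 10{+}5;\ 12{+}3;\ 12{+}4;\ 14{+}7;\ 15{+}5;\ 18{+}2;\ 18{+}9;\\
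20{+}4;\ 21{+}3;\ 22{+}11;\ 24{+}8;\ 28{+}7;\ 30{+}15;\ 33{+}11;\ 36{+}4;\ 46{+}23;\\
30{+}3,5,15;\ \ 30{+}6,10,15;\ \ 42{+}6,14,21;\\
60{+}12,15,20;\ \ 70{+}10,14,35;\ \ 78{+}6,26,39.
\end{gathered}
\end{gather}

Reduction modulo $2m$ is a surjection $O_{mn}\to O_m$, sending $a(u)$ to $a(\gcd(u,m))$. Let $K_n$ be the preimage of $K$, and define
\[
\ell*n=(mn,K_n).
\]
Then $(\ell*n)*n'=\ell*(nn')$. For $m\mid N$, a lambency $(N,K')$ has the form $(m,K)*(N/m)$ just when $K'$ contains $a(p^j)$ for every prime power $p^j$ exactly dividing $N$ with $p\nmid m$. Applying this test to (\ref{eqn:list}) we find all $(\ell,n)$ for which $\G_{\ell*n}$ has genus zero. There are $39$ with $n=1$ and $47$ with $n>1$. The latter all appear in the first two columns of Table \ref{tab:levels}, whose other columns are explained in \S\ref{sec:umb}.

\begin{table}[ht]
\centering
\begin{tabular}{lllll}
\toprule
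$\ell$&$n$ with $\G_{\ell*n}$ of genus zero&$X$&$M^X$&orders of pure elements\\
\midrule
$2$&$1,\ldots,9,11,14,15,23$&$A_1^{24}$&$M_{23}$&$1,\ldots,8,11,14,15,23$\\
$3$&$1,\ldots,6,8,11,12$&$A_2^{12}$&$M_{11}$&$1,2,3,5,6,11$\\
$4$&$1,2,3,4,7$&$A_3^8$&$L_3(2)$&$1,3,7$\\
$5$&$1,2,4,5$&$A_4^6$&$5{:}4$&$1,2,5$\\
$6$&$1,2,3$&$A_5^4D_4$&${\rm Sym}_3$&$1$\\
$6{+}3$&$1,2,3,5$&$D_4^6$&${\rm Alt}_5$&$1,2,5$\\
$7$&$1,3$&$A_6^4$&$3$&$1,3$\\
$8$&$1,2$&$A_7^2D_5^2$&$2$&$1$\\
$9$&$1,2,4$&$A_8^3$&$2$&$1,2$\\
$10{+}5$&$1,3$&$D_6^4$&$3$&$1,3$\\
$12{+}4$&$1,2,3$&$E_6^4$&${\rm Sym}_3$&$1,3$\\
$14{+}7$&$1,2$&$D_8^3$&$2$&$1,2$\\
$30{+}6,10,15$&$1,2$&$E_8^3$&$2$&$1,2$\\
\midrule
$6{+}2$&$1,2,3,4,6$\\
$10{+}2$&$1,2$\\
$18{+}2$&$1,2$\\
\bottomrule
\end{tabular}
\caption{The lambencies $\ell$ such that $\G_{\ell*n}$ has genus zero for some $n>1$.}\label{tab:levels}
\end{table}

Let $\varrho_m$ be the Weil representation on $\CC^{\ZZ/2m\ZZ}$ (cf. \S\ref{sec:fun}). It preserves
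\[
V_\ell=\{v\mid v_{-r}=-v_r\text{ and }v_{ar}=v_r\text{ for all }a\in K\}.
\]
Define $\cS_\ell(n)$ to be the space of holomorphic $f:\HH\to V_\ell$ that vanish at all cusps and satisfy $f(\gamma\tau)=(c\tau+d)^{3/2}\varrho_m(\gamma)f(\tau)$ for $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\G_0(n)$. For $\ell=m$ this is the space called $S_{\sigma^{(m)},3/2}(n)$ in \cite{CD}. We write Fourier expansions as
\[
f_r=\sum_{D>0,\ D\equiv r^2\ (4m)}c_f(D,r)\,q^{D/4m}.
\]
The functions $S^{(\ell)}_r=\sum_{a\in K}S_{m,ar}$ define a non-zero element $S^{(\ell)}$ of $\cS_\ell(1)$. Its coefficient of $q^{1/4m}$ is the vector $v_\ell$ with entries $1$ on $K$, $-1$ on $-K$, and $0$ elsewhere.

Say that $f$ has \emph{theta type} if its components lie in the span $\Theta$ of the unary theta series of weight $3/2$. We normalise Petersson products so that they do not depend on the level, and write $\pi$ for orthogonal projection onto $\Theta$ (cf. \S\ref{sec:fun}). Applied to each component, $\pi$ projects $\cS_\ell(n)$ onto its subspace of forms of theta type.

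Define the \emph{Poincar\'e series} $P_{\ell,n}\in\cS_\ell(n)$ by
\begin{gather}\label{eqn:P}
\langle f,P_{\ell,n}\rangle=c_f(1,1)\qquad\text{for all }f\in\cS_\ell(n).
\end{gather}
Taking $f=S^{(\ell)}$ shows that it is not zero. For any orthogonal projection $Q$ of $\cS_\ell(n)$ we have
\begin{gather}\label{eqn:norm}
c_{QP_{\ell,n}}(1,1)=\|QP_{\ell,n}\|^2.
\end{gather}

To see the relation to moonshine, let $H$ be a $V_\ell$-valued mock modular form of weight $1/2$ for $\G_0(n)$, with multiplier $\overline{\varrho_m}$ and cuspidal shadow. Suppose that its polar part at the infinite cusp is $q^{-1/4m}v_\ell$ and that it is bounded at the other cusps. The Rademacher sum with this polar part is such a function whenever it converges. The Bruinier--Funke pairing \cite[Prop. 3.5]{BF} expresses the product of $f$ with the shadow of $H$ as a fixed non-zero multiple of $c_f(1,1)$. So the shadow of $H$ is a non-zero multiple of $P_{\ell,n}$. We state our results in terms of $P_{\ell,n}$, so that no question of convergence arises.

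We will use the following three results.
\begin{enumerate}
\item[(A)] If $n\in\{1,\ldots,8,11,14,15,23\}$ then $\dim\cS_2(n)=1$ \cite[Lemma 3.4]{CD}.
\item[(B)] If $\ell$ is maximal and the coefficients $c_{P_{\ell,1}}(D,r)$ vanish whenever $D$ is not a square, then $\G_\ell$ has genus zero. Indeed, a function $H$ as above exists at level $1$ by \cite[Prop. 3.11]{BF}. The hypothesis makes it a non-zero optimal mock Jacobi theta function for the character of $O_m$ with kernel $K$, and by \cite[Thm. 1.2.1]{OMJT} these exist only in genus zero.
\item[(C)] The space $J_{1,m}(n)$ of holomorphic Jacobi forms of weight $1$ and index $m$ for $\G_0(n)$ vanishes if $n$ is divisible neither by $32$ nor by the square of a prime $p\equiv3\bmod4$. Also $J_{1,2}(9)=0$. See \cite[Thms. 1.1, 1.2]{LW}, which extend results of \cite{Sko,CDH}.
\end{enumerate}

\section{Cusp forms}\label{sec:fms}

For $f\in\cS_{\ell*k}(n)$ and $r$ modulo $2m$ define
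\[
(\Phi_kf)_r(\tau)=\sum_{\substack{s\bmod 2mk\\ s\equiv r\ (2m)}}f_s(k\tau).
\]

\begin{lem}\label{lem:phi}
The operator $\Phi_k$ maps $\cS_{\ell*k}(n)$ to $\cS_\ell(nk)$ and commutes with $\pi$. We have $c_{\Phi_kf}(1,1)=\kappa\,c_f(1,1)$, where $\kappa$ is the order of the kernel of $O_{mk}\to O_m$.
\end{lem}

\begin{proof}
Let $L$ be the matrix with $L_{rs}=1$ if $s\equiv r\bmod 2m$ and $L_{rs}=0$ otherwise. Then $\Phi_kf(\tau)=Lf(k\tau)$, and $\theta_m(\tau,z)=L\theta_{mk}(k\tau,z)$ by (\ref{eqn:theta}). For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\G_0(nk)$ put $\gamma'=\left(\begin{smallmatrix}a&kb\\c/k&d\end{smallmatrix}\right)\in\G_0(n)$, so that $k\gamma\tau=\gamma'(k\tau)$. Apply (\ref{eqn:weil}) to both sides of the theta identity. The scalar factors agree and the $\theta_{mk,s}$ are linearly independent, so
\[
\varrho_m(\gamma)L=L\varrho_{mk}(\gamma').
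\]
This gives the transformation law of $\Phi_kf$. Its components are cusp forms, and its values lie in $V_\ell$ because $K_k\to K$ is onto. The operator commutes with $\pi$ because rescaling $\tau$ does.

Finally, $c_{\Phi_kf}(1,1)$ is the sum of $c_f(1,s)$ over those $s\equiv1\bmod 2m$ with $s^2\equiv1\bmod4mk$. These $s$ form the kernel of $O_{mk}\to O_m$. The kernel lies in $K_k$, so each term equals $c_f(1,1)$.
\end{proof}

\begin{lem}\label{lem:nec}
If $P_{\ell,n}$ has theta type then $\G_{\ell*n}$ has genus zero.
\end{lem}

\begin{proof}
First let $n=1$. Let $\ell'=(m,K')$ be maximal with $K'\supset K$. Then $P_{\ell',1}$ is the average of $P_{\ell,1}$ over $K'$, so it has theta type. If $m/t$ is not a square then its projection to the summand $\Theta_t$ of $\Theta$ (cf. \S\ref{sec:fun}) has no term $q^{1/4m}$, and so vanishes by (\ref{eqn:norm}). Hence $\G_{\ell'}$ has genus zero by (B).

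Since $O_m$ is an elementary abelian $2$-group, $K$ is the intersection of the groups $K'$. Only for $m=6,10,12,18,30$ does (\ref{eqn:list}) contain more than one maximal lambency of index $m$. In each case it contains two, and their intersections $6$, $10$, $12$, $18$ and $30+15$ are in (\ref{eqn:list}) as well. So $\G_\ell$ has genus zero.

For general $n$ put $f=(1-\pi)P_{\ell*n,1}$. Then $\Phi_nf\in\cS_\ell(n)$ is killed by $\pi$, and is therefore orthogonal to $P_{\ell,n}$. By Lemma \ref{lem:phi} and (\ref{eqn:norm}),
\[
0=\langle\Phi_nf,P_{\ell,n}\rangle=\kappa\,c_f(1,1)=\kappa\|f\|^2.
\]
So $P_{\ell*n,1}$ has theta type, and the case $n=1$ applies to $\ell*n$.
\end{proof}

For the converse we must control the whole of $\cS_\ell(n)$. The next lemma lets us lower the index.

\begin{lem}\label{lem:inj}
Let $\ell=(m,K)$ and let $p$ be a prime not dividing $\gcd(m,n)$. Then $\Phi_p:\cS_{\ell*p}(n)\to\cS_\ell(np)$ is injective.
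\end{lem}

\begin{proof}
Suppose that $\Phi_pf=0$. The exponents $D/4m$ in $f_s(p\tau)$ satisfy $D\equiv s^2\bmod4mp$, and $(s+2mj)^2-s^2=4mj(s+mj)$. Sorting terms by $D$ modulo $4mp$ we obtain
\begin{gather}\label{eqn:sort}
\sum_{\substack{j\bmod p\\ j(s+mj)\equiv0\ (p)}}f_{s+2mj}=0\qquad\text{for all }s.
\end{gather}
If $p\nmid m$ then the indices that occur are $s$ and $a(p)s$, and $a(p)\in K_p$. So the sum is $f_s$ or $2f_s$, and $f=0$.

Suppose then that $p\mid m$ and $p\nmid n$. Now (\ref{eqn:sort}) says that $f_s=0$ if $p\nmid s$, and that $\sum_{j\bmod p}f_{s+2mj}=0$ if $p\mid s$. Define operators on $\CC^{\ZZ/2mp\ZZ}$ by $(Ev)_s=\ex(s/p)v_s$ and $(Fv)_s=v_{s+2m}$. The formulas (\ref{eqn:ST}) at index $mp$ give
\[
\sS F\sS^{-1}=E,\qquad \sS E\sS^{-1}=F^{-1},\qquad \sT^nF\sT^{-n}=E^{-n}F.
\]
Thus $U=\sS\sT^n\sS^{-1}$ satisfies $UEU^{-1}=F^nE$. The span of the values of $f$ is fixed pointwise by $E$. It is stable under $U$, which represents $\left(\begin{smallmatrix}1&0\\-n&1\end{smallmatrix}\right)\in\G_0(n)$. So it is fixed pointwise by $F^n$, and hence by $F$, since $F^p=1$ and $p\nmid n$. The remaining relations now read $pf_s=0$.
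\end{proof}

To construct forms of theta type, let $\Pi_p$ be the projection of $\CC^{\ZZ/2m\ZZ}$ that keeps the entries with $p\mid r$ and replaces the others by zero. Here $p$ is a prime dividing $2m$.

\begin{lem}\label{lem:proj}
If $p\mid\gcd(m,n)$, or if $p=2$ and $4\mid n$, then $\Pi_p$ acts on $\cS_\ell(n)$ as an orthogonal projection.
\end{lem}

\begin{proof}
Since $\Pi_p$ preserves $V_\ell$, it suffices to show that it commutes with $\varrho_m(\gamma)$ for $\gamma\in\G_0(n)$. If $p\mid m$ then $\theta_{m,pr}(\tau,z)=\theta_{m/p,r}(p\tau,pz)$. So the span of these functions is stable under $\G_0(p)$, and the first case follows because $\varrho_m$ is unitary.

The group $\G_0(4)$ is generated by $-1$, $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\-4&1\end{smallmatrix}\right)$, and only the last needs checking. The operator $\sS^{-1}(2\Pi_2-1)\sS$ is the shift $r\mapsto r+m$, which commutes with $\sT^4$. So $\Pi_2$ commutes with $\sS\sT^4\sS^{-1}$.
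\end{proof}

\begin{lem}\label{lem:RR}
For each pair $(\ell,n)$ in Table \ref{tab:RR}, the space $\cS_\ell(n)$ has the dimension shown there and consists of forms of theta type.
\end{lem}

\begin{proof}
Let $I_\ell$ consist of the least positive representatives of the orbits $\pm Kr$ with $-r\notin Kr$. The entries $v_r$ with $r\in I_\ell$ are coordinates on $V_\ell$. Put $d=|I_\ell|$. We have $I_m=\{1,\ldots,m-1\}$ and
\begin{gather*}
I_{12+4}=\{1,2,4,5,8\},\quad I_{30+6,10,15}=\{1,7\},\quad I_{42+6,14,21}=\{1,5,11\},\\
I_{70+10,14,35}=\{1,3,9,11,13,23\},\quad I_{78+6,26,39}=\{1,5,7,11,17,23\}.
\end{gather*}
In every case $\sum_{r\in I_\ell}r^2/4m=d(2d+1)/24$. The functions $S^{(\ell)}_r$ with $r\in I_\ell$ have the distinct leading exponents $r^2/4m$. Their Wronskian is therefore a modular form for $\SL_2(\ZZ)$, with multiplier, of weight $d(2d+1)/2$ and of order $d(2d+1)/24$ at the cusp. By the valence formula it has no zeros in $\HH$.

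The space $\cS_\ell(n)$ is the space of sections of a vector bundle $\mathcal E$ of rank $d$ on $X_0(n)$, whose local sections are the functions that satisfy the defining conditions locally. We compute the orders, in a local parameter of $X_0(n)$, of a local basis at each special point.

At a cusp of width $w$ the monodromy is $\sT^w$. So the orders are the representatives in $(0,1]$ of the numbers $wr^2/4m$ modulo $1$, for $r\in I_\ell$. They sum to $\lambda(w)/4m$, where $\lambda(w)$ is the sum of the least positive residues of the $wr^2$ modulo $4m$.

At an elliptic point $\tau_0$ of order $\nu\in\{2,3\}$, write $(\tau-\bar\tau_0)^{3/2}f(\tau)=\tilde f(x)$ with $x=(\tau-\tau_0)/(\tau-\bar\tau_0)$. The transformation law becomes $\tilde f(\ex(1/\nu)x)=R\tilde f(x)$ for a constant matrix $R$. Hence $R$ multiplies the $j$th Taylor coefficient of $\tilde f$ by $\ex(j/\nu)$. For $f=S^{(\ell)}$ the first $d$ Taylor coefficients are a basis of $V_\ell$, because the Wronskian does not vanish. So the orders are the fractional parts $\{j/\nu\}$ for $0\leq j<d$. Call their sum $\alpha_\nu$.

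Let $i(n)$ be the index of $\G_0(n)$ in $\SL_2(\ZZ)$, and let $\mu_\nu(n)$ be the number of its elliptic points of order $\nu$. Put
\[
B=\mu_2(n)\alpha_2+\mu_3(n)\alpha_3,\qquad C=\sum_{\text{cusps}}\lambda(w).
\]
The determinant of $d$ generically independent meromorphic sections of $\mathcal E$ is a scalar form of weight $3d/2$, so its total order is $d\,i(n)/8$. Hence $\deg\mathcal E=d\,i(n)/8-B-C/4m$.

By Serre duality, $H^1(\mathcal E)$ is dual to the space of forms $h$ whose pairing with each local section of $\mathcal E$ is locally a cusp form of weight $2$. These $h$ are the holomorphic $V_\ell$-valued forms of weight $1/2$ with multiplier $\overline{\varrho_m}$ that are bounded at the cusps. The map $h\mapsto\sum_rh_r\theta_{m,r}$ embeds them in $J_{1,m}(n)$, which vanishes by (C). So the Riemann--Roch theorem gives
\begin{gather}\label{eqn:RR}
\dim\cS_\ell(n)=A-B-\frac{C}{4m},\qquad A=d\left(1-{\rm genus}(X_0(n))+\frac{i(n)}8\right).
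\end{gather}
The terms are listed in Table \ref{tab:RR}. For the levels there, $i(n)$ is the sum of the widths, and the genus is $0$ except that it is $1$ for $n=11$. The non-zero $\mu_\nu(n)$ are $\mu_2(1)=\mu_3(1)=\mu_2(2)=\mu_3(3)=1$ and $\mu_2(5)=2$.

\begin{table}[ht]
\centering
\begin{tabular}{lrrlcclc}
\toprule
$\ell$&$n$&$d$&widths&$A$&$B$&$C$&$\dim$\\
\midrule
$2$&9&1&$1,1,1,9$&$5/2$&$0$&$1+1+1+1$&2\\
$3$&5&2&$1,5$&$7/2$&$1$&$5+13$&1\\
$3$&6&2&$1,2,3,6$&$5$&$0$&$5+10+15+18$&1\\
$3$&8&2&$1,1,2,8$&$5$&$0$&$5+5+10+16$&2\\
$3$&11&2&$1,11$&$3$&$0$&$5+19$&1\\
$3$&12&2&$1,1,3,3,4,12$&$8$&$0$&$5+5+15+15+8+24$&2\\
$4$&4&3&$1,1,4$&$21/4$&$0$&$14+14+24$&2\\
$5$&2&4&$1,2$&$11/2$&$1$&$30+40$&1\\
$5$&4&4&$1,1,4$&$7$&$0$&$30+30+40$&2\\
$5$&5&4&$1,5$&$7$&$2$&$30+50$&1\\
$7$&3&6&$1,3$&$9$&$2$&$63+105$&1\\
$8$&2&7&$1,2$&$77/8$&$3/2$&$76+88$&3\\
$12{+}4$&2&5&$1,2$&$55/8$&$1$&$62+76$&3\\
$13$&1&12&$1$&$27/2$&$7$&$286$&1\\
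$30{+}6,10,15$&2&2&$1,2$&$11/4$&$1/2$&$50+100$&1\\
$42{+}6,14,21$&1&3&$1$&$27/8$&$3/2$&$147$&1\\
$70{+}10,14,35$&1&6&$1$&$27/4$&$7/2$&$630$&1\\
$78{+}6,26,39$&1&6&$1$&$27/4$&$7/2$&$702$&1\\
\bottomrule
\end{tabular}
\caption{The terms in (\ref{eqn:RR}).}\label{tab:RR}
\end{table}

It remains to give bases of theta type. Write $S=S^{(\ell)}$, which spans the spaces of dimension one. For $(2,9)$ identify $f$ with $f_1$ and take $\eta(\tau)^3$ and $\eta(9\tau)^3$. These have the same multiplier, as their quotient is a Hauptmodul for $\G_0(9)$. In the other cases of dimension two take $\Pi_2S$ and $(1-\Pi_2)S$, using Lemma \ref{lem:proj}.

In the two cases of dimension three, take these together with $\Omega S$ (cf. (\ref{eqn:Omega})). Both $\Pi_2S$ and $\Omega S$ are supported on even $r$, so we need only check that they are not proportional. For $\ell=8$ their entries at $r=2$ are $S_{8,2}$ and $S_{8,2}-S_{8,6}$. For $\ell=12+4$ their entries at $r=4$ are $2S_{12,4}$ and $2S_{12,4}-2S_{12,8}$.
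\end{proof}

We can now prove the genus zero criterion.

\begin{thm}\label{thm:genus}
For any lambency $\ell$ and any positive integer $n$ the following are equivalent.
\begin{enumerate}
\item Every element of $\cS_\ell(n)$ has theta type.
\item The Poincar\'e series $P_{\ell,n}$ has theta type.
\item The group $\G_{\ell*n}$ has genus zero.
\end{enumerate}
They hold for exactly $86$ pairs $(\ell,n)$, given by (\ref{eqn:list}) for $n=1$ and by Table \ref{tab:levels} for $n>1$.
\end{thm}

\begin{proof}
The first statement implies the second, and the second implies the third by Lemma \ref{lem:nec}. Assume the third. The space $\cS_\ell(n)$ is the direct sum of the $\cS_{\ell'}(n)$ over the maximal $\ell'=(m,K')$ with $K'\supset K$, and each $\G_{\ell'*n}$ contains $\G_{\ell*n}$. So we may suppose that $\ell$ is maximal.

We argue by induction on $m$. Suppose that some prime $p$ exactly divides $m$ and has $a(p)\in K$, or else satisfies $p^2\mid m$ and $p\nmid n$. Then $\ell=\ell'*p$ for a maximal $\ell'$ of index $m/p$, and $\Phi_p$ embeds $\cS_\ell(n)$ in $\cS_{\ell'}(np)$ by Lemma \ref{lem:inj}. Since $\ell'*(np)=\ell*n$, the latter space has theta type by induction. As $\Phi_p$ commutes with $\pi$, so does the former.

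By (\ref{eqn:list}) and Table \ref{tab:levels}, the maximal cases with no such prime are:
\begin{itemize}
\item those with $\ell\in\{2,3,5,7,13\}$;
\item the pairs $(4,2)$, $(4,4)$, $(8,2)$ and $(12+4,2)$;
\item those with $\ell$ in one of the last four rows of Table \ref{tab:RR}.
\end{itemize}
In each case $n$ divides some $n'$ such that $(\ell,n')$ is covered by (A) or by Lemma \ref{lem:RR}. Since $\cS_\ell(n)\subset\cS_\ell(n')$, the first statement follows.
\end{proof}

\section{Umbral groups}\label{sec:umb}

Let $X$ be a Niemeier root system. Its umbral group $G^X$ is the automorphism group of the corresponding lattice modulo the Weyl group. It acts faithfully on the Dynkin diagram, and transitively on the components of maximal rank. Let $M^X$ be the subgroup that fixes every node of one such component. For $X=A_1^{24}$ we have $G^X=M_{24}$ and $M^X=M_{23}$. Recall that $g\in G^X$ is \emph{pure} if it preserves a component of maximal rank and acts trivially on each component it preserves. Such an element is conjugate into $M^X$.

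Each $X$ has a lambency $\ell$ in (\ref{eqn:list}), whose index is the Coxeter number of $X$ \cite[\S2.3]{MUM}. Table \ref{tab:levels} gives $\ell$, $M^X$ and the orders of pure elements for thirteen root systems. The other ten are
\[
A_9^2D_6,\ A_{11}D_7E_6,\ A_{12}^2,\ A_{15}D_9,\ A_{17}E_7,\ D_{10}E_7^2,\ D_{12}^2,\ A_{24},\ D_{16}E_8,\ D_{24},
\]
with lambencies $10$, $12$, $13$, $16$, $18$, $18+9$, $22+11$, $25$, $30+15$ and $46+23$. For these $M^X$ is trivial. This information is read off from the glue codes in \cite[Ch. 16]{CS}, or from the tables of twisted Euler characters in \cite{MUM}. The impure elements of $M^X$ of odd order are those of order $3$ for $A_5^4D_4$ and $D_4^6$, which act on a component $D_4$ by triality. Those of even order reverse a component of type $A$ or $E_6$.

Comparing the second and fourth columns of Table \ref{tab:levels} gives our analogue of Ogg's observation.

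\begin{cor}\label{cor:ogg}
Let $X$ be a Niemeier root system with lambency $\ell$. The conditions of Theorem \ref{thm:genus} hold if and only if $n$ is the order of an element of $M^X$, or $(X,n)$ is one of $(A_1^{24},9)$, $(A_2^{12},12)$ and $(A_8^3,4)$. In particular, they hold for a prime $n$ if and only if $n$ divides the order of $M^X$.
\end{cor}

The three exceptions disappear when we ask, as in \cite{CD}, that no new cusp forms appear at level $n$.

\begin{lem}\label{lem:pure}
If $G^X$ has a pure element of order $n$ then $\cS_\ell(n)=\cS_\ell(1)$.
\end{lem}

\begin{proof}
We may take $n>1$. For $\ell\in\{2,3,5,7\}$ and for $\ell=30+6,10,15$ we have $\dim\cS_\ell(n)=1$ by (A) and Lemma \ref{lem:RR}, together with the inclusions $\cS_3(2),\cS_3(3)\subset\cS_3(6)$. Lemma \ref{lem:inj} gives embeddings into one-dimensional spaces
\begin{gather*}
\cS_4(3),\ \cS_{6+3}(2)\hookrightarrow\cS_2(6),\qquad
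\cS_4(7),\ \cS_{14+7}(2)\hookrightarrow\cS_2(14),\\
\cS_{6+3}(5),\ \cS_{10+5}(3)\hookrightarrow\cS_2(15),\qquad
\cS_9(2)\hookrightarrow\cS_3(6).
\end{gather*}
In all these cases $\cS_\ell(n)$ is spanned by $S^{(\ell)}$. The only other case is $(12+4,3)$. Here $\cS_{12+4}(3)\hookrightarrow\cS_{6+2}(6)\hookrightarrow\cS_3(12)$, and the last space has dimension two. But $\cS_{12+4}(1)$ already contains the independent forms $S^{(12+4)}$ and $\Omega S^{(12+4)}$.
\end{proof}

\begin{lem}\label{lem:impure}
If $P_{\ell,n}$ is proportional to $P_{\ell,1}$ then $G^X$ has a pure element of order $n$.
\end{lem}

\begin{proof}
Since $\G_\ell$ has genus zero, $P_{\ell,1}$ has theta type by Theorem \ref{thm:genus}. So $P_{\ell,n}$ does too, and $\G_{\ell*n}$ has genus zero. By Table \ref{tab:levels} it remains to exclude $(\ell,n)=(2,9)$ and the following pairs, to each of which we attach a prime $p$.
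\begin{align*}
p=2:&\quad(3,4),\ (3,8),\ (3,12),\ (4,2),\ (4,4),\ (5,4),\ (6,2),\ (8,2),\ (9,4),\ (12{+}4,2);\\
p=3:&\quad(6,3),\ (6{+}3,3).
\end{align*}

The form $\eta(9\tau)^3$ is orthogonal to $P_{2,9}$ by (\ref{eqn:P}). On the other hand
\[
\eta(\tau)^3=\sum_{k>0}\left(\frac{-4}{k}\right)kq^{k^2/8},\qquad
\eta(9\tau)^3=-\frac13\sum_{k>0,\ 3\mid k}\left(\frac{-4}{k}\right)kq^{k^2/8},
\]
and these are not orthogonal, by (\ref{eqn:rankin}). Since $P_{2,1}$ is a multiple of $\eta^3$, this excludes $(2,9)$.

For the other pairs Lemma \ref{lem:proj} applies. The entry of $\Pi_pP_{\ell,n}$ at $r=1$ is zero, so $\Pi_pP_{\ell,n}=0$ by (\ref{eqn:norm}). We finish by showing that $\Pi_pP_{\ell,1}\neq0$.

The span $W$ of the values of $P_{\ell,1}$ is stable under $\varrho_m$. Let $Q$ be the orthogonal projection of $V_\ell$ with kernel $W$. Then $QS^{(\ell)}$ lies in $\cS_\ell(1)$ and is orthogonal to $P_{\ell,1}$, so $(Qv_\ell)_1=0$ by (\ref{eqn:P}). Hence
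\[
\|Qv_\ell\|^2=\langle Qv_\ell,v_\ell\rangle=2|K|\,(Qv_\ell)_1=0.
\]
So $W$ contains $v_\ell$, and therefore $\sS v_\ell$. The $r$th entry of $\sS v_\ell$ is a non-zero constant times $\sum_{a\in K}\sin(\pi ar/m)$. If $K$ is trivial this sum is non-zero at $r=p$, since $p<m$ for each listed pair. For $\ell=6+3$ we have $K=\{1,5\}$, and the sum is $2$ at $r=3$. For $\ell=12+4$ we have $K=\{1,7\}$, and the sum is $\sqrt3$ at $r=4$. Thus $\Pi_pW\neq0$, as required.
\end{proof}

If $\cS_\ell(n)=\cS_\ell(1)$ then $P_{\ell,n}=P_{\ell,1}$ by definition. So the two lemmas prove the following theorem. Note that $P_{\ell,1}$ is a multiple of the shadow of the umbral mock modular form $H^X$, whose polar part is $-2q^{-1/4m}v_\ell$.

\begin{thm}\label{thm:niemeier}
Let $X$ be any of the twenty-three Niemeier root systems and let $\ell$ be its lambency. For a positive integer $n$ the following are equivalent.
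\begin{enumerate}
\item We have $\cS_\ell(n)=\cS_\ell(1)$.
\item The Poincar\'e series $P_{\ell,n}$ is proportional to $P_{\ell,1}$.
\item The umbral group $G^X$ has a pure element of order $n$.
\end{enumerate}
\end{thm}

For $X=A_{m-1}^{24/(m-1)}$ we have $\ell=m$. Let $\bar\chi_g$ be the number of components preserved by $g\in G^{(m)}=G^X$, and let $\chi_g$ be the same count with reversed components weighted by $-1$. Then $g$ is pure just when $\chi_g=\bar\chi_g>0$. Our last result contains the statement proposed in \cite[\S4]{CD}, and makes no assumption on $m$.

\begin{thm}\label{thm:dimone}
For integers $m\geq2$ and $n\geq1$ the following are equivalent.
\begin{enumerate}
\item We have $\dim\cS_m(n)=1$.
\item The Poincar\'e series $P_{m,n}$ is proportional to $S^{(m)}$.
\item The integer $m-1$ divides $24$, and $G^{(m)}$ has an element $g$ of order $n$ with $\chi_g=\bar\chi_g>0$.
\end{enumerate}
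They hold for exactly the following thirty pairs.
\[
\begin{array}{c|c|c|c|c|c|c|c|c}
m&2&3&4&5&7&9&13&25\\ \hline
n&1,\ldots,8,11,14,15,23&1,2,3,5,6,11&1,3,7&1,2,5&1,3&1,2&1&1
\end{array}
\]
\end{thm}

\begin{proof}
The first statement implies the second. Assume the second. Then $P_{m,n}$ has level one, so it equals $P_{m,1}$, and $\G_0(m)$ has genus zero by Theorem \ref{thm:genus}. Suppose that $m$ is even and $m>4$, and put $f=\Omega S^{(m)}$. Then $c_f(1,1)=\Omega_{1,1}-\Omega_{1,-1}=0$, so $f$ is orthogonal to $P_{m,1}$. But (\ref{eqn:SS}) gives
\[
\langle f,S^{(m)}\rangle=\kappa_m\sum_{r\bmod2m}(\Omega_{r,r}-\Omega_{r,-r})=\kappa_m(m-4)\neq0,
\]
a contradiction. By (\ref{eqn:list}) we are left with $m\in\{2,3,4,5,7,9,13,25\}$, which is the condition that $m-1$ divide $24$. Theorem \ref{thm:niemeier} now gives the third statement.

Assume the third. By Theorem \ref{thm:niemeier} it suffices to show that $\dim\cS_m(1)=1$. For prime $m$ this follows from (A) and Lemma \ref{lem:RR}. For $m=p^2$ with $p\in\{2,3,5\}$, Lemma \ref{lem:inj} embeds $\cS_m(1)$ in $\cS_p(p)$, which is one-dimensional by the same two results.
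\end{proof}

\section{Perspectives}\label{sec:persp}

Like the main theorem of \cite{CD}, our results concern the multiplier of the level one theta series, restricted to $\G_0(n)$. Many umbral classes carry a twist of this multiplier, for instance by one of the characters $\rho_{n|h}$ with $h>1$, and we have not treated those. This is why Corollary \ref{cor:ogg} involves $M^X$ rather than $G^X$. The index of $M^X$ is divisible only by the primes $2$ and $3$, so the distinction disappears for $p\geq5$. By Table \ref{tab:levels} and Theorem \ref{thm:niemeier}, such a prime divides the order of $G^X$ if and only if $\cS_\ell(p)=\cS_\ell(1)$. It is natural to ask whether Theorem \ref{thm:genus} extends to the twisted multipliers, with the groups of $n|h$-type from monstrous moonshine in place of the $\G_{\ell*n}$.

Theorem \ref{thm:genus} accounts for the levels of \cite{CD} by a genus zero property, but the agreement of those levels with element orders still rests on inspection. There is a visible link in the Mathieu case. If $g\in M_{23}$ has order $n$ and $\eta_g$ is the eta product of its cycle shape, then $\eta_g(\tau)/\eta_g(2\tau)$ is the Hauptmodul of $\G_{2*n}$ listed in \cite[Table 1]{OMJT}. A uniform construction of the Hauptmodul of $\G_{\ell*n}$ from an element of $M^X$ would explain one direction of Corollary \ref{cor:ogg}.

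\appendix

\section{Special Functions}\label{sec:fun}

The theta functions of index $m$ are the components of $\theta_m=(\theta_{m,r})_{r\bmod2m}$, where
\begin{gather}\label{eqn:theta}
\theta_{m,r}(\tau,z)=\sum_{k\equiv r\ (2m)}q^{k^2/4m}\ex(kz).
\end{gather}
They are linearly independent, and they satisfy
\begin{gather}\label{eqn:weil}
\theta_m\left(\gamma\tau,\frac z{c\tau+d}\right)=(c\tau+d)^{1/2}\ex\left(\frac{mcz^2}{c\tau+d}\right)\varrho_m(\gamma)\,\theta_m(\tau,z)
\end{gather}
for $\gamma\in\SL_2(\ZZ)$ (cf. \cite[\S5]{EZ}). Here $\varrho_m$ is a unitary representation of the metaplectic cover of $\SL_2(\ZZ)$, and we lift $\gamma$ using the principal square root. The images of $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ are
\begin{gather}\label{eqn:ST}
\sS_{rs}=\frac{\ex(-1/8)}{\sqrt{2m}}\ex\left(-\frac{rs}{2m}\right),\qquad
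\sT_{rs}=\ex\left(\frac{r^2}{4m}\right)\delta_{r,s}.
\end{gather}
The action of $O_m$ on indices commutes with $\varrho_m$. For even $m$ the matrix
\begin{gather}\label{eqn:Omega}
\Omega_{r,s}=\begin{cases}1&\text{if $r\equiv-s\bmod4$ and $r\equiv s\bmod m$,}\\0&\text{otherwise,}\end{cases}
\end{gather}
commutes with both \cite{CIZ}, and so it acts on each $\cS_\ell(n)$.

For cusp forms $f=\sum a(\nu)q^\nu$ and $g=\sum b(\nu)q^\nu$ of weight $3/2$ on congruence subgroups, let $\langle f,g\rangle$ be the Petersson integral divided by the area of the fundamental domain. For vectors we sum over components. The Rankin--Selberg method, in the form of equidistribution of closed horocycles \cite{Sar}, gives
\begin{gather}\label{eqn:rankin}
\langle f,g\rangle=\lim_{y\to0^+}y^{3/2}\sum_\nu a(\nu)\overline{b(\nu)}e^{-4\pi\nu y}.
\end{gather}
In particular there is a constant $\kappa_m>0$ such that, for $r$ and $s$ modulo $2m$,
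\begin{gather}\label{eqn:SS}
\langle S_{m,r},S_{m,s}\rangle=\kappa_m(\delta_{r,s}-\delta_{r,-s}).
\end{gather}

The \emph{unary theta series} of weight $3/2$ are the series $\sum_{k\equiv a\ (N)}kq^{xk^2}$ with $x$ a positive rational. Their span $\Theta$ is stable under rescaling $\tau$ by positive rationals. It is also the span of all the $S_{M,r}$. For squarefree $t$ let $\Theta_t$ be the span of the $S_{M,r}$ with $M/t$ a square. Each $\Theta_t$ is stable under the metaplectic group. Distinct $\Theta_t$ involve disjoint sets of exponents, so $\Theta$ is their orthogonal direct sum by (\ref{eqn:rankin}).

Given a cusp form $f$ on a congruence subgroup, let $\pi f$ be its orthogonal projection to the elements of $\Theta$ invariant under that subgroup. Averaging over the subgroup shows that $f-\pi f$ is orthogonal to all of $\Theta$, so $\pi$ is well defined. The metaplectic group and the rescalings preserve $\Theta$, and multiply inner products by constants, so they commute with $\pi$. In the same way, the projection to each $\Theta_t$ commutes with the metaplectic group, and so acts on $\cS_\ell(n)$.

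\begin{thebibliography}{CDH14b}

\bibitem[BF04]{BF} J. H. Bruinier and J. Funke, On two geometric theta lifts, \emph{Duke Math. J.} 125 (2004), 45--90.

\bibitem[CIZ87]{CIZ} A. Cappelli, C. Itzykson and J.-B. Zuber, The A-D-E classification of minimal and $A_1^{(1)}$ conformal invariant theories, \emph{Comm. Math. Phys.} 113 (1987), 1--26.

\bibitem[CD11]{CD11} M. C. N. Cheng and J. F. R. Duncan, On Rademacher sums, the largest Mathieu group, and the holographic modularity of moonshine, arXiv:1110.3859.

\bibitem[CD12]{CD} M. C. N. Cheng and J. F. R. Duncan, On the discrete groups of Mathieu moonshine, arXiv:1212.0906.

\bibitem[CD20]{OMJT} M. C. N. Cheng and J. F. R. Duncan, Optimal mock Jacobi theta functions, \emph{Adv. Math.} 372 (2020), arXiv:1605.04480.

\bibitem[CDH14a]{UM} M. C. N. Cheng, J. F. R. Duncan and J. A. Harvey, Umbral moonshine, \emph{Commun. Number Theory Phys.} 8 (2014), arXiv:1204.2779.

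\bibitem[CDH14b]{MUM} M. C. N. Cheng, J. F. R. Duncan and J. A. Harvey, Umbral moonshine and the Niemeier lattices, \emph{Res. Math. Sci.} 1 (2014), arXiv:1307.5793.

\bibitem[CDH18]{CDH} M. C. N. Cheng, J. F. R. Duncan and J. A. Harvey, Weight one Jacobi forms and umbral moonshine, \emph{J. Phys. A} 51 (2018), arXiv:1703.03968.

\bibitem[CS99]{CS} J. H. Conway and N. J. A. Sloane, \emph{Sphere Packings, Lattices and Groups}, third edition, Springer, 1999.

\bibitem[EZ85]{EZ} M. Eichler and D. Zagier, \emph{The Theory of Jacobi Forms}, Birkh\"auser, 1985.

\bibitem[LW24]{LW} J. Li and H. Wang, Jacobi forms of weight one on $\G_0(N)$, arXiv:2410.13208.

\bibitem[Ogg75]{Ogg} A. P. Ogg, Automorphismes de courbes modulaires, \emph{S\'eminaire Delange--Pisot--Poitou} 16 (1974/75), exp. 7.

\bibitem[Sar81]{Sar} P. Sarnak, Asymptotic behavior of periodic orbits of the horocycle flow and Eisenstein series, \emph{Comm. Pure Appl. Math.} 34 (1981), 719--739.

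\bibitem[Sko85]{Sko} N.-P. Skoruppa, \emph{\"Uber den Zusammenhang zwischen Jacobiformen und Modulformen halbganzen Gewichts}, Bonner Math. Schriften 159, 1985.

\end{thebibliography}

\end{document}
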